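# The sharp threshold for one-sided recovery in the bipartite stochastic block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal misclassification exponent, and hence the sharp exact recovery threshold, for clustering the rows of an $n\times m$ bipartite block model. The result holds for every aspect ratio and any fixed number of row communities, including regimes where the column labels cannot be estimated. The exponent is a Chernoff information between posterior means of the column parameters. It is attained in polynomial time without knowledge of the edge probabilities or community sizes. For the balanced two-community model with edge probabilities $\delta p$ and $(2-\delta)p$, fixed $\delta$, and $m\gg n\log n$, the threshold is
$$nmp^2\Bigl(1-\sqrt{1-(\delta-1)^4}\Bigr)=\log n .$$

## 1. Introduction

### 1.1 Previous results

In the two-community bipartite block model [FPV], the rows and columns of $A\in\{0,1\}^{n\times m}$ carry signs. The entries are independent, with mean $\delta p$ if the two signs agree and $(2-\delta)p$ otherwise. Put $\epsilon=|\delta-1|$. Ndaoud, Sigalla and Tsybakov [NST] proved that the row partition can be recovered exactly in polynomial time if
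$$p\ge C\epsilon^{-2}\max\Bigl(\sqrt{\tfrac{\log n}{nm}},\ \tfrac{\log n}{m}\Bigr)\tag{1}$$
for a large constant $C$, provided that the product of the row and column imbalances is at most $1/480$. The closest other results are the following.

- Braun and Tyagi [BT] extended this to more communities under rank and diagonal dominance assumptions. They also proved a minimax lower bound. For $m\gg n\log n$, their results identify the order $nmp^2\asymp\log n$ of the threshold.
- Braun [B] showed that a spectral method attains this order, and left the precise constant as an open problem. Qing [Q] gave sufficient conditions, up to constants, that allow degree correction and a growing number of communities.
- Zhou and Amini [ZA] found the sharp exponent in a regime where the column labels can also be estimated consistently. It is then the same as with known column labels.
- Florescu and Perkins [FP] found the threshold for detection by a reduction to the ordinary block model. Ndaoud [N] found the sharp exact recovery threshold for the analogous Gaussian mixture.

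To our knowledge, the sharp threshold was unknown when the column labels cannot be estimated. For fixed $\delta$, this is the whole range $m\gtrsim n\log n$.

### 1.2 Model

Fix $K\ge2$ and $c\in(0,1)$. Row $i$ has a label $x_i\in[K]$, and the class $\mathcal C_a=\{i:x_i=a\}$ has size $\pi_an$. Column $j$ has a deterministic *profile* $\theta_j=(\theta_{j1},\dots,\theta_{jK})$. The entries $A_{ij}\sim\mathrm{Ber}(\theta_{jx_i})$ are independent. We assume that, for some $p\in(0,1/2]$ and $\epsilon\in(0,1-c]$,
$$\pi_a\ge c,\qquad |\theta_{ja}-p|\le p\epsilon,\qquad \frac1m\sum_j(\theta_{ja}-\theta_{jb})^2\ge cp^2\epsilon^2\quad(a\ne b).\tag{2}$$
Limits are taken as $n\to\infty$. Everything except $K$ and $c$ may depend on $n$ arbitrarily.

The model of [NST] is the case $\theta_j=p(1+\epsilon y_j,1-\epsilon y_j)$ with $y_j=\pm1$. Assumption (2) also covers every block model with linear-size communities and connectivity matrix $\omega_nB$, where $\omega_n\to0$ and $B$ is a fixed positive matrix with distinct rows. No rank condition is needed, and the columns need not form communities.

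Let $\mathrm{err}(\hat x)$ be the number of misclassified rows, minimized over permutations of $[K]$.

Let $\nu$ be the empirical distribution of the profiles. Draw $\vartheta\sim\nu$, and then a column $\xi\in\{0,1\}^n$ with independent entries $\xi_i\sim\mathrm{Ber}(\vartheta_{x_i})$. Define
$$q_a=E[\vartheta_a\mid\xi],\qquad d_t(u,v)=-\log\bigl(u^{1-t}v^t+(1-u)^{1-t}(1-v)^t\bigr),$$
$$I_{ab}=m\max_{0\le t\le1}E\,d_t(q_a,q_b),\qquad I=\min_{a\ne b}I_{ab}.\tag{3}$$

### 1.3 New results

For the lower bounds we use the *shuffled model*, in which the rows and columns are permuted uniformly and independently. The estimator may know $\nu$ and the class sizes. These bounds imply minimax bounds with all community sizes fixed, as in [NST].

**Theorem 1.** Assume (2) and fix $\eta\in(0,1)$.

**(a)** There is a randomized polynomial-time algorithm, with input only $A$, $K$ and $c$, such that $I\to\infty$ implies
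$$P\bigl(\mathrm{err}\le ne^{-(1-\eta)I}\bigr)\to1 .$$

**(b)** If $I\to\infty$ and $(1+\eta)I\le\log n$, then every estimator in the shuffled model satisfies
$$P\bigl(\mathrm{err}\le ne^{-(1+\eta)I}\bigr)\to0 .$$

**(c)** If $I=O(1)$ and $\alpha_n\to0$, then every estimator in the shuffled model satisfies $P(\mathrm{err}\le\alpha_nn)\to0$.

Thus exact recovery is efficiently achievable if $\liminf I/\log n>1$. If $\limsup I/\log n<1$, every estimator fails with probability tending to one. Recovering all but $o(n)$ labels is possible if and only if $I\to\infty$.

To evaluate $I$, write $\mu_a=E\vartheta_a$ and $\Gamma_{ab}=E\vartheta_a\vartheta_b$. Let $\mathrm{CH}_t(u,v)=(1-t)u+tv-u^{1-t}v^t$ be the Chernoff–Hellinger function of [AS].

**Proposition 2.**

(i) $I_{ab}\asymp J_{ab}:=mp\epsilon^2\min(1,np\epsilon^2)+m(\mu_a-\mu_b)^2/p$.

(ii) If $np\to0$, then
$$I_{ab}\sim m\max_{0\le t\le 1}\Bigl[\mathrm{CH}_t(\mu_a,\mu_b)+n\sum_e\pi_e\,\mathrm{CH}_t(\Gamma_{ae},\Gamma_{be})\Bigr].$$

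(iii) In the model of [NST] with both sides balanced,
$$I=-m\,E\log\Bigl(p\sqrt{1-\epsilon^2M^2}+\sqrt{(1-p)^2-p^2\epsilon^2M^2}\Bigr).$$
Here $M=\tanh(\beta(N_+-N_-))$, the variables $N_\pm\sim\mathrm{Bin}(n/2,p_\pm)$ are independent, $p_\pm=p(1\pm\epsilon)$, and $e^{2\beta}=\frac{p_+(1-p_-)}{p_-(1-p_+)}$.

**Corollary 3.** Consider the balanced model of [NST] with fixed $\epsilon\in(0,1)$ and fixed $\alpha,\lambda>0$. Exact recovery is achievable in polynomial time if the last entry of the relevant row below exceeds $1$. It is impossible if that entry is less than $1$.

| Regime | $p$ | $\lim I/\log n$ |
|---|---|---|
| $m\gg n\log n$ | $\lambda\sqrt{\log n/(nm)}$ | $\lambda^2\bigl(1-\sqrt{1-\epsilon^4}\bigr)$ |
| $m\sim\alpha n\log n$ | $\lambda/n$ | $\alpha\lambda\,E\bigl[1-\sqrt{1-\epsilon^2\tanh^2(Z\operatorname{artanh}\epsilon)}\bigr]$ |
| $\log n\ll m\ll n\log n$ | $\lambda\log n/m$ | $\lambda\bigl(1-\sqrt{1-\epsilon^2}\bigr)$ |

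Here $Z$ is the difference of independent Poisson variables with means $\lambda(1\pm\epsilon)/2$.

Theorem 1 and Proposition 2(ii) answer the question in [B] for models satisfying (2). The second row of the table resolves the "elbow" of (1), and the third agrees with [ZA].

We need no bound on the product of the imbalances. On the other hand, (2) excludes two boundary cases allowed in [NST]: $\delta$ tending to $0$ or $2$, and a row community of size $o(n)$. We do not decide exact recovery when $I/\log n\to1$.

The algorithm follows the scheme "initialize, then test each vertex" of [AS, GMZZ]. The initializer combines diagonal deletion [FP, NST] with Grothendieck's inequality, as used in [GV]. The test learns the posterior means $q_a$ directly from held-out rows, in the spirit of empirical Bayes [R]. It estimates neither $\nu$ nor the column labels.

## 2. Preliminaries

Constants $C$, and those implicit in $\asymp$, depend only on $K$ and $c$. "W.h.p." means with probability tending to one. Put
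$$s=np\epsilon^2,\qquad \rho^2=p^2\epsilon^2\min(1,s),\qquad \sigma^2=p^2\epsilon^2+p/n,\qquad J=\min_{a\ne b}J_{ab}.$$
Then $m\rho^2/p\le J\le5mp\epsilon^2$. Hence $J\to\infty$ implies
$$mp\epsilon^2\to\infty,\qquad m\to\infty,\qquad p\epsilon^2\le J/(m\wedge n)\ \text{ for large }n.\tag{4}$$
For vectors indexed by columns, write $\|u\|^2=p^{-1}\sum_ju_j^2$. The Euclidean norm is $|\cdot|$. We often use the following fact.

**(V)** A sum of independent variables in $[0,Cp\epsilon^2]$ has variance at most $Cp\epsilon^2$ times its mean.

Let $\mathcal Q=[c^2p/6,\ \min(12p/c,1-c/2)]$. This interval contains every $\theta_{ja}$. Put $f_u(1)=u$, $f_u(0)=1-u$, and
$$\psi_t(z;u,v)=\log E_{X\sim\mathrm{Ber}(z)}\bigl(f_v(X)/f_u(X)\bigr)^t .$$
Then $\psi_t$ is concave in $z$, and $d_t(u,v)=-\psi_t(u;u,v)$. For $t\in[0,1]$, the function $d_t$ is jointly convex, being minus the logarithm of a concave function.

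**Lemma 4.** Let $u,v,z\in\mathcal Q$, $t\in[0,1]$ and $\lambda\in\mathbb R$.

(i) $e^{\psi_\lambda(z;u,v)}\le1+C_\lambda\bigl(|z-u||v-u|+(v-u)^2\bigr)/p$.

(ii) $\psi_t(z;u,v)=-d_t(u,v)+\log\bigl(1+(z-u)\phi_t(u,v)\bigr)$, where $|\phi_t(u,v)|\le C|u-v|/p$. The argument of the logarithm is at least $1/C$.

(iii) Both $d_t(u,v)$ and $\partial_t^2\psi_t(z;u,v)$ lie in $[0,C(u-v)^2/p]$. Also $d_{1/2}(u,v)\ge(u-v)^2/(Cp)$.

(iv) For $\mathcal Q$-valued functions on a finite measure space, put $e=\|u-u'\|_{L^2}+\|v-v'\|_{L^2}$. Then
$$\int|d_t(u',v')-d_t(u,v)|\le Ce\,(\|u-v\|_{L^2}+e)/p .$$

*Proof.* The ratios $v/u$ and $(1-v)/(1-u)$ lie in $[1/C,C]$. Taylor expansion gives
$$e^{\psi_\lambda}=1+\lambda\frac{(z-u)(v-u)}{u(1-u)}+O_\lambda\bigl((v-u)^2/p\bigr),$$
which proves (i). Part (ii) holds with $\phi_t=e^{d_t}\bigl[(v/u)^t-((1-v)/(1-u))^t\bigr]$.

We have $\partial_ud_t=-(1-t)\phi_t$, and a symmetric formula holds for $\partial_vd_t$. So $|\nabla d_t|\le C|u-v|/p$. This gives the upper bound on $d_t$ and, by Cauchy–Schwarz, part (iv).

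The derivative $\partial_t^2\psi_t$ is the variance of a two-valued variable. Its values differ by $O(|u-v|/p)$, and one of them has probability $O(p)$. Finally, $d_{1/2}\ge1-e^{-d_{1/2}}\ge\frac12(\sqrt u-\sqrt v)^2$. ∎

The next lemma shows that posterior means are stable on their own scale $\rho$, uniformly in $s$. Let $\bar\xi_a$ be the average of $\xi$ over $\mathcal C_a$, and let $\bar\xi=(\bar\xi_a)_a$.

**Lemma 5.** Let $\nu$ be any distribution on $[p-p\epsilon,p+p\epsilon]^K$.

(i) Changing one entry of $\xi$ changes $q_a$ by at most $Cp\epsilon^2$.

(ii) $\mathrm{Var}(q_a)\le C\rho^2$.

(iii) Let $Y=Y(\xi)\in\mathbb R^K$ satisfy $E|Y-\bar\xi|^2\le\zeta^3\sigma^2$, where $0<\zeta\le1$. Then $E(q_a-E[\vartheta_a\mid Y])^2\le C\zeta\rho^2$.

(iv) If $|S_a\triangle\mathcal C_a|\le\alpha n$ with $\alpha\le c/2$, then the average of $\xi$ over $S_a$ differs from $\bar\xi_a$ by at most $C\alpha\sigma^2$ in mean square.

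*Proof.* (i) Turning a zero of class $b$ into a one multiplies the posterior by $\vartheta_b/(1-\vartheta_b)$. After normalization this factor is $1+O(\epsilon)$. Since $|\vartheta_a-p|\le p\epsilon$, the mean moves by $O(p\epsilon^2)$.

(ii) By sufficiency, $q_a=g_a(\bar\xi)$. By (i), $g_a$ is $Cs$-Lipschitz on its grid. Extend it to $\mathbb R^K$ with the same Lipschitz constant. Since $\mathrm{Var}(\bar\xi_b)\le C\sigma^2$,
$$\mathrm{Var}(q_a)\le Cs^2\sigma^2\le C(1+s)^2\rho^2 .$$
Use this bound for $s\le1$, and $\mathrm{Var}(q_a)\le p^2\epsilon^2$ for $s>1$.

(iii) The variable $E[\vartheta_a\mid Y]=E[q_a\mid Y]$ is the best mean-square approximation of $q_a$ by a function of $Y$. If $s\le1/\zeta$, the approximation $g_a(Y)$ has error at most $C\zeta^3(1+s)^2\rho^2\le4C\zeta\rho^2$.

If $s>1/\zeta$, use $Y_a$ instead. In this case $\sigma^2\le2\rho^2$ and
$$E(q_a-\bar\xi_a)^2\le E(\vartheta_a-\bar\xi_a)^2\le Cp/n\le C\zeta\rho^2 .$$

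(iv) The difference is $\sum_iw_i\xi_i$, where $\sum w_i=0$, $\sum|w_i|\le C\alpha$ and $\sum w_i^2\le C\alpha/n$. Given $\vartheta$, its mean is $O(\alpha p\epsilon)$ and its variance is $O(\alpha p/n)$. ∎

**Proof of Proposition 2 and Corollary 3.** (i) We have
$$E(q_a-q_b)(\bar\xi_a-\bar\xi_b)=E(\vartheta_a-\vartheta_b)^2\ge cp^2\epsilon^2,\qquad E(\bar\xi_a-\bar\xi_b)^2\le C\sigma^2 .$$
Cauchy–Schwarz gives $E(q_a-q_b)^2\ge\rho^2/C$. Together with $Eq_a=\mu_a$ and Lemma 5(ii), this yields
$$\frac mpE(q_a-q_b)^2\asymp J_{ab}.\tag{5}$$
Now apply Lemma 4(iii).

(ii) The identity $1-e^{-d_t(u,v)}=\mathrm{CH}_t(u,v)+\mathrm{CH}_t(1-u,1-v)$ gives $d_t=\mathrm{CH}_t+O((u-v)^2)$. So whenever $p\to0$, replacing $d_t$ by $\mathrm{CH}_t$ in (3) costs $o(J_{ab})$.

Let $k$ be the number of ones in $\xi$. Put $\tilde q_a=\Gamma_{ae}/\mu_e$ if $k=1$ and the one lies in $\mathcal C_e$. Put $\tilde q_a=\mu_a$ if $k\ne1$. The zeros of $\xi$ reweight the posterior by a normalized factor $1+O(np\epsilon)$. With Lemma 5(i), this gives
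$$|q_a-\tilde q_a|\le Cp\epsilon^2\bigl(np+k\mathbf 1\{k\ge2\}\bigr).$$
Since $Ek^2\mathbf 1\{k\ge2\}\le2Ek(k-1)\le8(np)^2$, we get $E(q_a-\tilde q_a)^2=o(\rho^2)$. By Lemma 4(iv), replacing $q$ by $\tilde q$ costs $o(J_{ab})$, uniformly in $t$.

The cases defining $\tilde q$ have probabilities $(1+o(1))n\pi_e\mu_e$ and $1-o(1)$. Homogeneity of $\mathrm{CH}_t$ finishes the proof.

(iii) Let $N_1,N_2$ be the numbers of ones in the two classes. Bayes' formula gives $(q_1,q_2)=p(1+\epsilon M',1-\epsilon M')$ with $M'=\tanh(\beta(N_1-N_2))$. The law of $M'$ is symmetric, and $M'^2$ has the law of $M^2$. Hence the concave function $t\mapsto Ed_t(q_1,q_2)$ is maximal at $t=1/2$, which gives the formula.

The first row of the table follows from (ii). The second follows from (iii) and Poisson convergence. In the third, $np\to\infty$, so $M^2\to1$ in probability. Theorem 1 then gives the corollary. ∎

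## 3. A pilot estimator

In Sections 3 and 4 we assume $I\to\infty$, or equivalently $J\to\infty$.

Let $\mathrm{off}(X)$ be $X$ with its diagonal set to zero. Put
$$\|X\|_\square=\max_{|u_i|,|v_k|\le1}u^\top Xv,\qquad \mathcal E=\{X\succeq0:\ X_{ii}\le1\text{ for all }i\}.$$
Grothendieck's inequality gives $|\langle Z,X\rangle|\le2\|Z\|_\square$ for every matrix $Z$ and every $X\in\mathcal E$; see [GV].

**Lemma 6.** Let $W$ have independent centered rows $W_1,\dots,W_n$, of dimension at most $m$ and with covariances $\preceq\omega\,\mathrm{Id}$. Then
$$E\|\mathrm{off}(WW^\top)\|_\square\le C\omega(n^2+n^{3/2}m^{1/2}).$$

*Proof.* Call the norm $X$. A sum over $i\ne k$ equals four times the average, over all $T\subset[n]$, of the sum over $i\in T$, $k\notin T$. Hence, for some $T$,
$$EX\le4E\max_v\sum_{i\in T}|\langle W_i,z_v\rangle|,\qquad z_v=\sum_{k\notin T}v_kW_k .$$
Condition on the rows outside $T$, and apply symmetrization and the contraction principle [LT]. With independent signs $\varepsilon_i$, the last expectation is at most
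$$n\sqrt\omega\,E\max_v|z_v|+2E\sum_{k\notin T}\Bigl|\Bigl\langle\sum_{i\in T}\varepsilon_iW_i,W_k\Bigr\rangle\Bigr| .$$
Each inner product has second moment at most $nm\omega^2$. Moreover, $|z_v|^2\le X+\sum_k|W_k|^2$. Therefore
$$EX\le4n\sqrt{\omega(EX+nm\omega)}+8\omega n^{3/2}m^{1/2},$$
and solving for $EX$ proves the claim. ∎

Assign each column independently and uniformly to one of two *halves*. For a half $H$ and a row set $T$, define **Pilot**$(T,H)$ as follows.

1. Let $\hat p$ be the mean entry of $A_{T\times H}$. Subtract $\hat p$ from each entry to obtain $B$, and put $G=\mathrm{off}(BB^\top)$.
2. Compute
$$\hat\Delta=\hat p\bigl(1+\sqrt{m/n}\bigr),\qquad \hat\tau=\hat\Delta+\frac{120}{c^3n^2}\max_{X\in\mathcal E}\langle G,X\rangle,$$
$$\hat\kappa=\sqrt{\hat\Delta/\hat\tau}+1/n,\qquad \hat\sigma^2=\hat\tau/m+\hat p/n .$$
3. Let $\hat G$ be the Frobenius projection of $G$ onto $\hat\tau\mathcal E$. For $i\in T$, put
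$$Y_i=\Bigl(\frac{\sum_{j\in H}A_{ij}}{\sqrt{m\hat p}},\ \frac{\hat G_{i\cdot}}{\hat\tau\sqrt{n\hat\kappa}}\Bigr).$$
4. Choose $K$ of the points $Y_i$ as centers, minimizing the $K$-means cost by exhaustive search. Let $\hat x_i$ be the index of the center nearest to $Y_i$.

This takes polynomial time. It is enough to compute $\hat\tau$ within a factor $1+o(1)$ and $\hat G$ within Frobenius distance $\hat\tau$. Here and below, undefined quantities are given arbitrary values.

**Lemma 7.** The following hold simultaneously for all $T$ with $|T|\ge(1-c/2)n$. W.h.p.,
$$|\hat p-p|\le2p\epsilon,\qquad \hat p\ge cp/2,\qquad \hat\sigma\asymp\sigma .\tag{6}$$
After renaming the estimated classes, the numbers $n_{ab}=\#\{i\in T:\hat x_i=a,\ x_i=b\}$ satisfy
$$n_{ab}J_{ab}=o_P(nJ)\qquad(a\ne b).\tag{7}$$

The weights in (7) matter because the $J_{ab}$ may have different orders of magnitude.

*Proof.* Put $\tau=mp^2\epsilon^2$ and $\Delta=p(1+\sqrt{m/n})$. By Chebyshev's inequality, w.h.p. $|H|\ge m/3$ and
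$$\sum_{j\in H}(\theta_{ja}-\theta_{jb})^2\ge c\tau/3\qquad(a\neq b).\tag{8}$$
Let $W=(A-EA)_{[n]\times H}$. Each random error below is bounded by a quantity that does not depend on $T$. This gives the claimed uniformity.

*The Gram matrix.* By (4),
$$|\hat p-p|\le p\epsilon+\frac C{nm}\sum_{i\le n}|\langle W_i,\mathbf 1\rangle|=p\epsilon+O_P(\sqrt{p/m})=p\epsilon(1+o_P(1)).$$
This proves the claims about $\hat p$.

Write $B=M+W_T$, where $M_{ij}=\theta_{jx_i}-\hat p$, and put $G^*=MM^\top$. Then $|G^*_{ik}|\le9\tau$. We bound the three parts of $G-G^*$ in the norm $\|\cdot\|_\square$.

- The deleted diagonal contributes at most $9n\tau$.
- The quadratic noise contributes $O_P(n^2\Delta)$, by Lemma 6.
- The cross terms contribute at most
$$2n\sum_{k\le n}\Bigl(\sum_a|\langle\theta_{\cdot a}-p\mathbf 1,W_k\rangle|+2p\epsilon|\langle\mathbf 1,W_k\rangle|\Bigr)=O_P(n^2\sqrt{p\tau}).$$

Therefore
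$$n^{-2}\|G-G^*\|_\square=O_P(\tau/n+\sqrt{p\tau}+\Delta).\tag{9}$$

The matrix $G^*$ is constant on blocks. By (8), its block values satisfy $G^*_{aa}-2G^*_{ab}+G^*_{bb}\ge c\tau/3$. So its rows from different classes are at squared distance at least $n\tau^2/C$.

Put $T_a=T\cap\mathcal C_a$ and $z=\frac{cn}2(\mathbf 1_{T_a}/|T_a|-\mathbf 1_{T_b}/|T_b|)$. Testing with $X=zz^\top$ gives
$$c^3\tau/12\le n^{-2}\max_{X\in\mathcal E}\langle G^*,X\rangle\le9\tau .\tag{10}$$

*Ideal centers.* We construct points $y_a$ such that
$$\sum_{i\in T}|Y_i-y_{x_i}|^2=O_P(n),\qquad \min_{a\ne b}|y_a-y_b|\to\infty\ \text{ in probability}.\tag{11}$$
The first coordinate of $y_a$ is $|H|\mu_a/\sqrt{m\hat p}$. Averaging over the split and the noise gives $E(\sum_{j\in H}A_{ij}-|H|\mu_{x_i})^2\le3mp$. So this coordinate contributes $O_P(n)$ to the sum in (11). For the other coordinates, passing to subsequences leaves two cases.

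*Case $\tau/\Delta\to\infty$.* Put $\kappa=\sqrt{\Delta/\tau}+1/n$, which tends to zero. The right side of (9) is $O_P(\tau\kappa)$. By (10) and Grothendieck's inequality, $9\tau\le\hat\tau\le C\tau$ w.h.p. Thus $\hat\sigma\asymp\sigma$, $\hat\kappa\asymp\kappa$ and $G^*\in\hat\tau\mathcal E$. The projection inequality gives
$$\|\hat G-G^*\|_F^2\le\langle G-G^*,\hat G-G^*\rangle\le4\hat\tau\|G-G^*\|_\square=O_P(n^2\tau^2\kappa).$$
Take the remaining coordinates of $y_{x_i}$ to be $G^*_{i\cdot}/(\hat\tau\sqrt{n\hat\kappa})$. Then (11) holds, with squared separation at least $1/(C\kappa)$.

*Case $\tau=O(\Delta)$.* Now $\hat\Delta\le\hat\tau=O_P(\Delta)$. By (4), $\Delta/m=p/m+\sqrt{(p/m)(p/n)}=o(\sigma^2)$. Hence w.h.p. $\hat\sigma^2\asymp p/n\asymp\sigma^2$.

The second block of $Y_i$ has squared norm at most $1/\hat\kappa=O_P(1)$. Set the second block of each $y_a$ to zero. In this case $m\rho^2/p=\min(\tau/p,\ n\tau^2/(mp^2))$ is bounded. Since $J\to\infty$, we get $m(\mu_a-\mu_b)^2/p\to\infty$ for all $a\ne b$. The first coordinates therefore give the separation in (11).

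*Clustering.* Choosing in each class the point nearest to $y_a$ shows that the optimal cost is $O_P(n)$. So the selected centers $z_a$ satisfy $\sum_i|z_{\hat x_i}-y_{x_i}|^2=O_P(n)$.

Each $T_a$ has at least $cn/2$ rows, so each $y_a$ has a selected center within distance $O_P(1)$. These centers are distinct w.h.p. After renaming,
$$\sum_i|y_{\hat x_i}-y_{x_i}|^2=O_P(n).$$
It follows that $n_{ab}=o_P(n)$ and $n_{ab}\,m(\mu_a-\mu_b)^2/p=O_P(n)$. Since $m\rho^2/p\le J$ and $J\to\infty$, this proves (7). ∎

## 4. Proof of Theorem 1(a)

### 4.1 The algorithm

Let $R=3+\lfloor\log(m\wedge n)\rfloor$. Split the columns into halves as above. Assign each row independently and uniformly to one of the groups $U_r$, $r\in\mathbb Z/R\mathbb Z$. For each $r$ and each half $H$, do the following.

1. Run Pilot$([n]\setminus U_r,H^c)$ on the *other* half, obtaining $\hat x,\hat p,\hat\sigma$. Align the class names of all $2R$ pilots with those of the first by maximum overlap.
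2. Put $V_a=\{i\in U_{r+1}:\hat x_i=a\}$ and $S_a=\{i\notin U_r\cup U_{r+1}:\hat x_i=a\}$.
3. Let $w=\lceil n\hat\sigma/R\rceil$. For $j\in H$, let $F_{ja}$ be the point nearest to $\sum_{i\in S_a}A_{ij}$ in
$$w\mathbb Z\cap\bigl[\hat p|S_a|-R^2w,\ \hat p|S_a|+R^2w\bigr].$$
Columns of $H$ with the same vector $F_j$ form a *cell*. There are at most $R^{3K}$ possible vectors.
4. Let $\hat q^{\,r}_{ja}$ be the mean entry of $A$ on $V_a\times\mathrm{cell}(j)$, clipped to $[c\hat p/3,\ \min(4\hat p/c,1-c/2)]$.

Finally, give each row $i\in U_r$ a label $a$ maximizing $\sum_{j=1}^m\log f_{\hat q^{\,r}_{ja}}(A_{ij})$.

### 4.2 Analysis

In the analysis, name each pilot's classes by maximum overlap with the true $x$. By Lemma 7, w.h.p. this agrees with the algorithm's naming up to one global permutation. With this naming, $\hat q^{\,r}$ and its cells do not depend on the entries of the rows in $U_r$.

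All $o_P$ and $O_P$ bounds below hold for the maximum over $(r,H)$. We drop the superscript $r$.

**Step 1: a good event.** Let $\nu_H$ be the empirical distribution of the profiles in $H$, and let $\mu^H$ be its mean. Put $\gamma_{ab}=|V_a\cap\mathcal C_b|/|V_a|$. There is a deterministic $\alpha\to0$ such that w.h.p., for all $(r,H)$ and $a\neq b$, we have (6) and
$$|S_a\triangle\mathcal C_a|\le\alpha n,\qquad |V_a|\ge\frac{cn}{2R},\qquad \gamma_{ab}^2J_{ab}\le\alpha J,\qquad \frac mp(\mu_a^H-\mu_a)^2\le J .\tag{12}$$
The first bound follows from (7) and $\max_r|U_r|=o_P(n)$. The last follows from $\mu_a^H-\mu_a=O_P(p\epsilon/\sqrt m)$.

For the other two, condition on $U_r$ and the pilot. Then $|V_a\cap\mathcal C_b|\sim\mathrm{Bin}(n_{ab},1/(R-1))$, also for $b=a$. It lies within $n^{1/4}\sqrt{n_{ab}}$ of its mean except with probability $n^{-1/2}$. A union bound gives the lower bound on $|V_a|$, as well as $\gamma_{ab}\le C\sqrt{n_{ab}/n}$. Now use (7).

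For a given $(r,H)$, conditions (6) and (12) depend only on the random splits and the columns in $H^c$. In Steps 3–5 we condition on these and assume (6) and (12). The columns in $H$ remain independent, with their original laws.

**Step 2: an ideal predictor.** For $j\in H$, put $Q_{ja}=q_a^H(A_{\cdot j})$. Here $q^H$ is the posterior mean for the prior $\nu_H$ and the true row labels. By Lemma 5(ii) and the last bound in (12), the expectation of $\|Q_a-Q_b\|^2$ given the column split is at most $CJ_{ab}$.

Let $t=t_{ab}$ attain the maximum in (3). If $j$ is uniform on $[m]$, then $q_a(A_{\cdot j})=E[Q_{ja}\mid A_{\cdot j}]$. By Jensen's inequality, $E\sum_jd_t(Q_{ja},Q_{jb})\ge I_{ab}$. By Lemma 4(iii), this expectation is at most $CJ_{ab}$. So (V) gives
$$\|Q_a-Q_b\|^2=O_P(J_{ab}),\qquad \sum_jd_t(Q_{ja},Q_{jb})\ge I_{ab}-o_P(J_{ab}).\tag{13}$$

**Step 3: rounding loses negligible information.** Take a uniformly random column of $H$, and denote its profile, entries and rounded counts by $\vartheta,\xi,F$. Put $N=\sum_{i\in S_a}\xi_i$ and $z=\hat p|S_a|$.

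Given $\vartheta$, the variable $N-z$ has mean at most $3n\sigma$ in absolute value and variance at most $2(n\sigma)^2$. As $N$ is conditionally a sum of independent Bernoulli variables,
$$E(N-z)^4\le C\bigl((n\sigma)^4+(n\sigma)^2\bigr).$$

If $|N-z|\le(R^2-1)w$, the rounding error is at most $w-1\le Cn\sigma/R$, because $N$ is an integer. Otherwise it is at most $2|N-z|$. Using $w\ge\max(1,n\hat\sigma/R)$, we obtain
$$E(F_a-N)^2\le\frac{C(n\sigma)^2}{R^2}+\frac{C\,E(N-z)^4}{R^4w^2}\le\frac{C(n\sigma)^2}{R^2}.$$

By Lemma 5(iv), the vector $Y=(F_a/|S_a|)_a$ therefore satisfies $E|Y-\bar\xi|^2=o(\sigma^2)$. Put $h_a(F)=E[\vartheta_a\mid F]$. Lemma 5(iii) gives
$$E\,\frac1p\sum_{j\in H}(h_a(F_j)-Q_{ja})^2=o(J).$$
By (V) and (4), this normalized sum exceeds its mean by $J/R$ with probability at most $CR^2/(m\wedge n)$. A union bound shows that it is $o_P(J)$, uniformly in $(r,H)$.

**Step 4: cell averages.** Let $\bar\theta_{ja}$ be the average of $\theta_{\cdot a}$ over the cell of $j$. For a possible value $f$ of $F$, put
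$$m_f=\#\{j\in H:F_j=f\},\qquad \ell=Em_f,\qquad X_f=\sum_{j\in H}\mathbf 1\{F_j=f\}(\theta_{ja}-h_a(f)).$$
The definition of $h_a$ gives $EX_f=0$. Independence gives $EX_f^2\le4p^2\epsilon^2\ell$. Also $|X_f|\le2p\epsilon m_f$ and $P(m_f<\ell/2)\le4/\ell$.

Splitting according to whether $m_f\ge\ell/2$ yields $E[X_f^2/m_f]\le16p^2\epsilon^2$, with $0/0=0$. Summing over $f$,
$$E\,\frac1p\sum_{j\in H}(\bar\theta_{ja}-h_a(F_j))^2\le16R^{3K}p\epsilon^2 .$$
By (4), this remains $o(J)$ after summing over $(r,H)$. Combining it with Step 3 gives
$$\|\bar\theta_a-Q_a\|^2=o_P(J).\tag{14}$$

**Step 5: estimating the cell averages.** Let $Z_{ja}$ be the average of column $j$ over $V_a$. Let $\Pi$ be the orthogonal projection that averages over cells. It depends only on the rows in $\bigcup_bS_b$, so it is independent of $Z_a$.

Before clipping, $\hat q_a=\Pi Z_a$, and
$$\Pi Z_a-\bar\theta_a=\Pi(Z_a-EZ_a)+\sum_{b\ne a}\gamma_{ab}(\bar\theta_b-\bar\theta_a).$$
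The first term has expected squared norm at most $2R^{3K}/|V_a|$. This tends to zero even after summing over $(r,H)$. The second term has squared norm $o_P(J)$, by (12)–(14).

By (6), the clipping interval contains every $\bar\theta_{ja}$ and lies in $\mathcal Q$. So clipping can only reduce the error, and
$$\|\hat q_a-\bar\theta_a\|^2=o_P(J).\tag{15}$$

**Step 6: classification.** Now condition on the random splits and on all rows outside $U_r$. Let $i\in U_r\cap\mathcal C_a$, $b\ne a$ and $t=t_{ab}$. By Markov's inequality, the probability that $b$ scores at least as high as $a$ is at most $e^{\Xi}$, where
$$\Xi=\sum_j\psi_t(\theta_{ja};\hat q_{ja},\hat q_{jb}).$$
The vector $\hat q$ is constant on cells, and $\psi_t$ is concave in its first argument. Hence, by Lemma 4(ii),
$$\Xi\le\sum_j\psi_t(\bar\theta_{ja};\hat q_{ja},\hat q_{jb})\le-\sum_jd_t(\hat q_{ja},\hat q_{jb})+C\|\bar\theta_a-\hat q_a\|\,\|\hat q_a-\hat q_b\| .$$
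By (13)–(15) and Lemma 4(iv), the right side is at most $-I_{ab}+o_P(J_{ab})$.

Let $\Omega_r$ be the event that $\Xi\le-(1-\eta/2)I$ for all $a\ne b$. It is determined by the variables on which we conditioned, and $P(\bigcap_r\Omega_r)\to1$. The expected number of misclassified rows, counted only on $\bigcap_r\Omega_r$, is therefore at most $Kne^{-(1-\eta/2)I}$. Markov's inequality proves (a). ∎

## 5. Proof of Theorem 1(b) and (c)

### 5.1 Reduction to independent columns

By passing to subsequences, we may assume that $s=O(1)$ or $s\to\infty$. Keep $x$ uniform among the labelings with the given class sizes, and consider the following models.

- **M1**, used when $s=O(1)$: the profiles are i.i.d. from $\nu$ and hidden.
- **M2**, used when $s\to\infty$: the profiles are fixed and known to the estimator.

M2 is the shuffled model with the column permutation revealed. So a lower bound in M2 applies to the shuffled model. For M1 we use the following theorem.

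> **Theorem** (Han and Niles-Weed [HN, Theorem 1.2(3)], with the $\chi^2$ capacity bounded by the $\chi^2$ diameter). Suppose $\chi^2(P_j\|P_k)\le D$ for all $j,k\le m$. Let $\mathbb P$ be the average of $\bigotimes_jP_{\pi(j)}$ over all permutations $\pi$. Let $\mathbb Q=(m^{-1}\sum_jP_j)^{\otimes m}$. Then $1+\chi^2(\mathbb P\|\mathbb Q)\le(1+D)^{1+D}$.

For fixed $x$, our column laws satisfy
$$1+\chi^2(P_j\|P_k)=\prod_i\Bigl(1+\frac{(\theta_{jx_i}-\theta_{kx_i})^2}{\theta_{kx_i}(1-\theta_{kx_i})}\Bigr)\le e^{Cs}.$$
So when $s=O(1)$, Cauchy–Schwarz shows that an event of vanishing probability in M1 also has vanishing probability in the shuffled model. It therefore suffices to prove (b) and (c) in M1 and M2.

We prove (b) with $3\eta$ in place of $\eta$. Assume that $I\to\infty$ and $(1+3\eta)I\le\log n$. Fix $a\ne b$ with $I_{ab}=I$, and put $N_0=\lceil ne^{-(1+\eta)I}\rceil$.

### 5.2 Many rows are ambiguous

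Fix the true $x$. Choose sets $U_a\subset\mathcal C_a$ and $U_b\subset\mathcal C_b$ of size $\lceil n/I\rceil=o(n)$, and let $S$ be the set of the other rows. For $e\in\{a,b\}$, put
$$r_{je}=E[\theta_{je}\mid(A_{lj})_{l\in S}].$$
In M2 this means $r_{je}=\theta_{je}$.

For a uniformly random column, $E(r_e-q_e)^2=o(\rho^2)$. In M1 this follows from Lemma 5(iii) and (iv). In M2 it follows from $E(\vartheta_e-q_e)^2\le Cp/n$ and $s\to\infty$.

Put $\Phi(t)=mEd_t(q_a,q_b)$. By (5), Lemma 4(iv) and (V),
$$\|r_a-r_b\|^2\le CI\ \text{ in expectation and w.h.p.},\qquad \sum_jd_t(r_{ja},r_{jb})=\Phi(t)+o_P(I)\tag{16}$$
for each $t\in[0,1]$.

For $i\in U_a$, let
$$L_i=\sum_j\log\frac{f_{r_{jb}}(A_{ij})}{f_{r_{ja}}(A_{ij})}.$$
For $k\in U_b$, define $L_k$ with $a$ and $b$ exchanged. Given the profiles and the rows in $S$, all these variables are independent. For $i\in U_a$, the conditional cumulant generating function of $L_i$ is
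$$\Psi(t)=\sum_j\psi_t(\theta_{ja};r_{ja},r_{jb})=-\sum_jd_t(r_{ja},r_{jb})+\sum_j\log(1+\zeta_j),$$
where $\zeta_j=(\theta_{ja}-r_{ja})\phi_t(r_{ja},r_{jb})$.

In M2, $\zeta_j=0$. In M1, the $\zeta_j$ are independent and centered, and
$$\sum_jE\zeta_j^2\le Cp\epsilon^2I=CsI/n=o(I).$$
Since $1+\zeta_j\ge1/C$, we have $|\log(1+\zeta_j)-\zeta_j|\le C\zeta_j^2$. So in both models $\Psi(t)=-\Phi(t)+o_P(I)$.

This convergence is uniform on $[0,1]$. Indeed, both functions are $o_P(I)$ at the endpoints. By Lemma 4(iii) and (16), their second derivatives are w.h.p. at most $CI$ in absolute value. Hence both are w.h.p. $CI$-Lipschitz.

Thus w.h.p. $\Psi$ has an interior minimizer $t^*\in(0,1)$, with $\Psi(t^*)=-I+o_P(I)$. Under the law tilted by $e^{t^*L_i}$, the variable $L_i$ has mean zero and variance at most $CI$. Chebyshev's inequality and a change of measure give, conditionally and w.h.p.,
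$$P(|L_i|\le\eta I/4)\ge\tfrac12e^{\Psi(t^*)-\eta I/4}\ge e^{-(1+\eta/2)I}.$$
The same argument applies to $U_b$. Since $|U_a|e^{-(1+\eta/2)I}/N_0\to\infty$, conditional independence gives
$$\text{w.h.p., each of }U_a,U_b\text{ contains }N_0\text{ rows }l\text{ with }L_l\ge-\eta I.\tag{17}$$

### 5.3 Comparison with the true likelihood ratio

For $i\in U_a$ and $k\in U_b$, let $x'$ be $x$ with these two labels swapped. Put $\Lambda_{ik}=\log(P_{x'}(A)/P_x(A))$. We claim that, for large $n$,
$$P_x\bigl(|\Lambda_{ik}-L_i-L_k|>\eta I\bigr)\le e^{-5I}.\tag{18}$$
In M2, $\Lambda_{ik}=L_i+L_k$, so consider M1.

By the chain rule, one column $\xi$ contributes to $\Lambda_{ik}-L_i-L_k$ the amount
$$\log\frac{f_{u'}}{f_{r_b}}(\xi_i)-\log\frac{f_u}{f_{r_a}}(\xi_i)+\log\frac{f_{v'}}{f_{r_a}}(\xi_k)-\log\frac{f_v}{f_{r_b}}(\xi_k),$$
where
$$u=E[\vartheta_a\mid\xi_{-\{i,k\}}],\quad u'=E[\vartheta_b\mid\xi_{-\{i,k\}}],\quad v=E_x[\vartheta_b\mid\xi_{-k}],\quad v'=E_{x'}[\vartheta_a\mid\xi_{-k}].$$

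Up to sign, each term has the form $\log(f_y/f_{r_e})(\xi_l)$, where $y$ is a function of $\xi_{-l}$ and $E_x(y-r_e)^2=o(\rho^2)$. For $u,u',v$, this bound holds because the conditioning lies between $\xi_S$ and $\xi$. For $v'$ the same argument applies under $x'$, and the one-column likelihood ratio between $x$ and $x'$ is at most $C$.

Let $z=E_x[\xi_l\mid\xi_{-l}]$. Likewise $E_x(z-r_{x_l})^2=o(\rho^2)$, so (16) gives $E_x(z-r_e)^2\le CpI/m$. By Lemma 4(i) and Cauchy–Schwarz, for every fixed $\lambda\in\mathbb R$,
$$E_x\bigl(f_y(\xi_l)/f_{r_e}(\xi_l)\bigr)^\lambda\le1+o(I/m).$$
The columns are independent. So each of the four sums over columns has moment generating function at most $e^{o(I)}$ at $\pm\lambda$. The probability in (18) is therefore at most $8e^{-\lambda\eta I/4+o(I)}$. Taking $\lambda=24/\eta$ proves (18).

Call $(x,A)$ *fragile* if there are $N_0$ rows of class $a$ and $N_0$ rows of class $b$ such that at least half of the $N_0^2$ swaps between them satisfy
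$$P_{x'}(A)\ge e^{-3\eta I}P_x(A).\tag{19}$$
By (18), the expected number of pairs with $|\Lambda_{ik}-L_i-L_k|>\eta I$ is at most $n^2e^{-5I}=o(N_0^2)$. Together with (17), this shows that $(x,A)$ is fragile w.h.p.

### 5.4 Counting

Fix $A$ and any $z\in[K]^n$. The posterior probability of $x$ is proportional to $P_x(A)$. Put $k_0=ne^{-(1+3\eta)I}$, so that $1\le k_0\le N_0/4$ for large $n$. Let $\mathcal X$ be the set of fragile labelings within Hamming distance $k_0$ of $z$.

Each $x\in\mathcal X$ has at least $N_0^2/2-k_0N_0\ge N_0^2/4$ swaps that satisfy (19) and use only rows where $x$ agrees with $z$. The resulting labeling $x'$ disagrees with $z$ at both swapped rows, and at no more than $k_0+2$ rows in total. Hence any $x'$ arises in this way from at most $(k_0+2)^2$ elements of $\mathcal X$.

Summing (19) over these swaps gives
$$P(x\in\mathcal X\mid A)\le\frac{4e^{3\eta I}(k_0+2)^2}{N_0^2}\le36e^{-\eta I}.$$
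Apply this bound to the $K!$ relabelings $z$ of the estimator's output. We obtain
$$P(\mathrm{err}\le k_0)\le P(\text{not fragile})+36K!\,e^{-\eta I}\to0 .$$
This proves (b).

For (c), give the estimator $k_n-1$ further copies of the data in M1 or M2, independent given $x$. This preserves (2), $\nu$ and $s$, and multiplies $I$ by $k_n$. Since $0<I=O(1)$, we can choose $k_n$ so that
$$k_nI\to\infty,\qquad 2k_nI\le\min\bigl(\log n,\log(1/\alpha_n)\bigr).$$
Part (b), applied to the enlarged model, gives $P(\mathrm{err}\le\alpha_nn)\to0$ even with the extra data. ∎
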